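# Integral solutions and weak–strong uniqueness for the visco-elastic Mullins–Sekerka system with contact angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Garcke and Haselböck constructed varifold solutions of a visco-elastic Mullins–Sekerka system, leaving open their rectifiability and the existence of a mean curvature. Under the same hypotheses we construct solutions that are integer rectifiable up to the boundary, satisfy the Gibbs–Thomson law pointwise, and obey the sharp dissipation inequality with a single chemical potential. We also prove weak–strong uniqueness and stability for varifold solutions, rectifiable or not. The coefficients may depend on the phase, and the interface may meet the boundary at any prescribed angle.

## 1. Setting and results

### 1.1 Varifold solutions

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain. Let $n$ be a smooth extension of its inner unit normal with $|n|\le1$. A field $Y$ is *tangential* if $Y\cdot n=0$ on $\partial\Omega$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$.

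Fix $\alpha\in(0,\pi/2]$, $a=\cos\alpha$ and $m_0\in(0,|\Omega|)$, and normalize the surface tension to $1$. Let $\mathcal M$ be the set of $\chi\in BV(\Omega;\{0,1\})$ with $\int\chi=m_0$. We denote by $\Gamma_\chi$ the reduced boundary of $\{\chi=1\}$ in $\Omega$, and by $\nu$ its inner normal. Let $\mathcal U$ consist of the fields in $H^2(\Omega;\mathbb R^d)$ that are $H^1$-orthogonal to the infinitesimal rigid motions.

For $j\in\{0,1\}$, let $\mathbb C(j)$ and $\mathbb D(j)$ be symmetric positive definite maps on symmetric matrices (elasticity and viscosity), and let $\mathcal T(j)$ be a symmetric matrix. With $\mathsf Eu$ the symmetric gradient, put
$$W(j,\mathsf E)=\tfrac12\mathbb C(j)(\mathsf E-\mathcal T(j)):(\mathsf E-\mathcal T(j)),\qquad f(u)=W(1,\mathsf Eu)-W(0,\mathsf Eu),$$
$$P(\chi)=|\nabla\chi|(\Omega)+a\int_{\partial\Omega}\chi,\qquad \mathcal G(\chi,u)=\int_\Omega W(\chi,\mathsf Eu)+\tfrac12|\nabla^2u|^2 .$$
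Set $\mathcal F=P+\mathcal G$ and $\|u\|_\chi^2=\int\mathbb D(\chi)\mathsf Eu:\mathsf Eu$.

A *lift* of $\chi$ consists of a finite measure $\mu\ge0$ on $\overline\Omega\times\mathbb S^{d-1}$, with spatial marginal $|\mu|$, and a measurable $\beta:\partial\Omega\to[0,1]$, such that
$$\int p\cdot X\,d\mu(x,p)+\int_{\partial\Omega}\beta\,X\cdot n=-\int_\Omega\chi\operatorname{div}X\qquad\forall X\in C^1(\overline\Omega;\mathbb R^d).\tag{1}$$
Equivalently, the spatial marginal of $p\mu$ is $\nabla\chi+(\chi-\beta)n\,\mathcal H^{d-1}\llcorner\partial\Omega$. In particular $|\nabla\chi|\le|\mu|$, and
$$P(\mu,\beta):=|\mu|(\overline\Omega)+a\int_{\partial\Omega}\beta\ \ge\ P(\chi).$$
The *canonical lift* is $\mu=|\nabla\chi|\otimes\delta_\nu$, $\beta=\chi|_{\partial\Omega}$. We call $g\in H^1(\Omega)$ a *curvature potential* of a lift if, for all tangential $Y\in C^1$,
$$\delta P(Y):=\int(I-p\otimes p):\nabla Y\,d\mu+a\int_{\partial\Omega}\beta\operatorname{div}_{\partial\Omega}Y=\int_\Omega\chi\operatorname{div}(gY).\tag{2}$$

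**Definition.** A *varifold solution* on $[0,T]$ with data $(\chi_0,u_0)\in\mathcal M\times\mathcal U$ consists of:

- $\chi\in H^1(0,T;(H^1)')$, with values in $\mathcal M$, bounded in $BV$, and with $\chi(0)=\chi_0$;
- $u\in L^\infty(0,T;\mathcal U)\cap H^1(0,T;H^1)$ with $u(0)=u_0$;
- potentials $v,w\in L^2(0,T;H^1)$;
- lifts $(\mu_t,\beta_t)$ of $\chi(t)$ for a.e. $t$, canonical at $t=0$, with $e(t)=P(\mu_t,\beta_t)$ measurable.

With $\sigma=\mathbb D(\chi)\mathsf E\partial_tu+W_{,\mathsf E}(\chi,\mathsf Eu)$, we require for a.e. $t$ that
$$\langle\partial_t\chi,\zeta\rangle=-(\nabla v,\nabla\zeta)\qquad\forall\zeta\in H^1,\tag{3}$$
$$(\sigma,\nabla\varphi)+(\nabla^2u,\nabla^2\varphi)=0\qquad\forall\varphi\in H^2,\tag{4}$$
and, for all tangential $Y\in C^2$,
$$\begin{aligned}\delta P(Y)=\int_\Omega&\chi\operatorname{div}(wY)+\mathbb D(\chi)\mathsf E\partial_tu:(Y\cdot\nabla)\nabla u+(\nabla u)^T\sigma:\nabla Y\\&-\big(W+\tfrac12|\nabla^2u|^2\big)\operatorname{div}Y+\partial_{jk}u_i\,\big(\partial_lu_i\,\partial_{jk}Y_l+2\partial_{jl}u_i\,\partial_kY_l\big).\end{aligned}\tag{5}$$
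Finally, for $t'=0$ and for a.e. $t'>0$, and for a.e. $t>t'$, we require
$$(e+\mathcal G)(t)+\int_{t'}^t\tfrac12\|\nabla v\|^2+\tfrac12\|\nabla w\|^2+\|\partial_tu\|_\chi^2\ \le\ (e+\mathcal G)(t').\tag{6}$$

This is the notion of [AGH, Theorem 1.2], with the compatibility conditions in the localized form (1). Condition (1) implies the conditions stated there. Being linear, it also holds for the limits constructed there.

### 1.2 Previous results

Abels, Garcke and Haselböck [AGH] prove that varifold solutions exist. They obtain $BV$ solutions for $\alpha=\pi/2$ under the energy convergence hypothesis of Luckhaus and Sturzenhecker [LS]. Their Remark 1.5 leaves open rectifiability, integrality, the existence of a mean curvature, and $H^3$ bounds for $u$. Their Remark 1.9 anticipates such results, and weak–strong uniqueness, for coefficients independent of the phase.

Without elasticity, the best results I know are the following.

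- Röger [R2], using Schätzle's theorem [S], obtains a pointwise Gibbs–Thomson law with one potential, but without a contact angle or sharp dissipation.
- Hensel and Stinson [HS] obtain integral varifolds, a contact angle and sharp dissipation, but with two potentials $v,w$. That these should coincide is stated as an expectation in [SWW].
- Fischer, Hensel, Laux and Simon [FHLS] prove weak–strong uniqueness for integer rectifiable solutions with $\alpha=\pi/2$, when the strong interface stays away from $\partial\Omega$.

### 1.3 New results

**Theorem A.** *For every $T>0$, $\varepsilon>0$ and $(\chi_0,u_0)\in\mathcal M\times\mathcal U$ there is a varifold solution with the following properties.*

**(a)** *We have $u\in L^2(0,T;H^3)\cap C([0,T];H^2)$. The function $g=w-f(u)\in L^2(0,T;H^1)$ is a curvature potential of $(\mu_t,\beta_t)$ for a.e. $t$. This part holds for every varifold solution.*

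**(b)** *For a.e. $t$, the unoriented varifold of $\mu_t$ is integer rectifiable with bounded first variation in $\mathbb R^d$, and $\beta_t\in BV(\partial\Omega;\{0,1\})$.*

**(c)** *For a.e. $t$, this varifold has generalized mean curvature $H\in L^4(|\mu_t|)$ in $\Omega$, and $|\mu_t|$-a.e.*
$$H=g\,\nu\ \text{ on }\Gamma_{\chi(t)},\qquad H=0\ \text{ on }\Omega\setminus\Gamma_{\chi(t)}.$$
*Its multiplicity is one a.e. on $\Gamma_{\chi(t)}\cap\{g\ne0\}$.*

**(d)** *There is a single potential: $v=w$.*

**(e)** *The energy defect satisfies $e(t)-P(\chi(t))\le\varepsilon$ for a.e. $t$.*

We describe strong solutions by height functions. Let $\Sigma$ be a compact Riemannian $(d-1)$-manifold, possibly disconnected and with boundary. Let $\Theta:\Sigma\times[-4,4]\to\overline\Omega$ be a smooth embedding with $\Theta^{-1}(\partial\Omega)=\partial\Sigma\times[-4,4]$. It gives coordinates $(y,z)$ on a collar.

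A *strong solution* $(\bar\chi,\bar u,\bar w)$, with $(\bar\chi,\bar u)$ valued in $\mathcal M\times\mathcal U$, has interface $\bar\Gamma(t)=\{z=\rho(t,y)\}$, where $|\rho|\le1$. The function $\bar\chi$ is locally constant off the interface and equals $1_{\{z>\rho\}}$ on the collar. We require
$$\rho\in C^1([0,T];C^2)\cap L^\infty(0,T;W^{3,4}),\quad \bar u\in L^\infty(0,T;W^{3,4}),\quad\partial_t\bar u\in L^\infty(0,T;W^{1,\infty}).$$
Equations (3) and (4) must hold with $v=\bar w\in L^2(0,T;H^1)$, together with
$$\bar w=-\operatorname{div}_{\bar\Gamma}\bar\nu+f(\bar u)\ \text{ on }\bar\Gamma,\qquad\bar\nu\cdot n=a\ \text{ on }\bar\Gamma\cap\partial\Omega .$$
This is the strong system of [AGH], since $\nabla^2\bar u\in H^1$ does not jump.

In §5.1 we construct an extension $\xi$ of $\bar\nu$ and a function $\vartheta$ with $|\vartheta|\simeq\operatorname{dist}(\cdot,\bar\Gamma)$ and $|\xi|\le1-c\vartheta^2$. Following [FHLS], set
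$$\mathcal E=\int(1-p\cdot\xi)\,d\mu_t,\qquad\mathcal B=\int_\Omega|\vartheta||\chi-\bar\chi|,\qquad\mathcal R=\mathcal E+\mathcal B .$$

**Theorem B.** *Consider a strong solution and any varifold solution on $[0,T]$, and put*
$$\mathcal D=\mathcal R+\|u-\bar u\|_{H^1}^2+\|u-\bar u\|_{H^2}^4 .$$
*Then $\mathcal D(t)\le C\mathcal D(0)$ for a.e. $t$. The constant depends only on the model, the strong solution, $T$, and a bound for $\mathcal F(\chi_0,u_0)$. If the initial data agree, then $(\chi,u)=(\bar\chi,\bar u)$ and the lifts are canonical for a.e. $t$.*

For an evolution that needs several collars, uniqueness follows by using overlapping time intervals.

**Corollary C.** *As long as a strong solution exists, the minimizing movement scheme of [AGH] with the same data converges to it, and the energy convergence hypothesis holds.*

Taking $\mathcal T=0$ and $u=0$ gives the classical Mullins–Sekerka flow. To my knowledge, Theorem A(d), Theorem A(e) and Theorem B are new even in that case. I do not prove (e) with $\varepsilon=0$ for general data, and the existence of the strong solution is a hypothesis in Theorem B and Corollary C.

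## 2. Orthogonality and elastic regularity

For $\chi\in\mathcal M$ let
$$\mathcal N_\chi=\{\zeta\in H^1(\Omega):\chi\zeta\in H^1(\Omega)\}.$$
If $\zeta\in\mathcal N_\chi$, locality of gradients gives $\nabla(\chi\zeta)=\chi\nabla\zeta$. Hence $\int\chi\operatorname{div}(\zeta Y)=0$ for all tangential $Y$. Conversely, this identity implies $\zeta\in\mathcal N_\chi$, by the definition of the weak gradient.

**Lemma 1.** *Let $\chi\in H^1(0,T;(H^1)')$ take values in $\mathcal M$ and be bounded in $BV$. Then $\chi\in C([0,T];L^1)$, and:*

*(i) If $\zeta\in L^2(0,T;H^1)\cap W^{1,1}(0,T;L^1)$, then $\frac d{dt}\int\chi\zeta=\langle\partial_t\chi,\zeta\rangle+\int\chi\,\partial_t\zeta$.*

*(ii) For a.e. $t$, $\langle\partial_t\chi(t),\zeta\rangle=0$ for all $\zeta\in\mathcal N_{\chi(t)}$.*

*Proof.* Continuity follows from the compactness of $BV\subset L^1$. Let $\partial^\tau$ be the forward difference quotient. For (i), let $\tau\to0$ in
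$$\partial^\tau\!\int\chi\zeta=\langle\partial^\tau\chi,\zeta(\cdot+\tau)\rangle+\int\chi\,\partial^\tau\zeta .$$

For (ii), let $t\in(0,T)$ be a point of differentiability of $\chi$ in $(H^1)'$. The function $\zeta$ is a linear combination of the four nonnegative $H^1$ functions $(\chi(t)\zeta)_\pm$ and $((1-\chi(t))\zeta)_\pm$. Let $\zeta'$ be one of them. Since $0\le\chi\le1$, the map $t'\mapsto\int\chi(t')\zeta'$ has a maximum or a minimum at $t$. Its derivative there is therefore zero. ∎

**Lemma 2.** *If $u\in H^2$ and $\sigma\in L^2$ satisfy (4), then $\|u\|_{H^3}\le C(\|\sigma\|+\|u\|)$.*

*Proof.* The form $(\nabla^2u,\nabla^2\varphi)+(u,\varphi)$ has constant coefficients and is coercive on $H^2(\Omega)$. Its solution operator maps $(H^2)'$ to $H^2$. It maps $L^2$ to $H^4$ by boundary regularity for coercive problems [F, Chapter 7]. By interpolation [LM, Chapter 1], it maps $[L^2,(H^2)']_{1/2}=(H^1)'$ to $H^3$. Apply this to the functional $\varphi\mapsto(u,\varphi)-(\sigma,\nabla\varphi)$. ∎

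Since $d\le3$, we have $\|\phi\psi\|_{H^1}\le C\|\phi\|_{H^1}\|\psi\|_{H^2}$. Therefore
$$\|f(u)\|_{H^1}\le C(1+\|u\|_{H^2})(1+\|u\|_{H^3}).\tag{7}$$

**Proposition 3.** *Assume the regularity in the Definition, together with (3) and (4). Then $u\in L^2(0,T;H^3)\cap C([0,T];H^2)$, and (5) is equivalent to (2) with $g=w-f(u)$. If (6) also holds, then for a.e. $t$*
$$e(t)\le P(\chi_0)+\int_0^t-\tfrac12\|\nabla v\|^2-\tfrac12\|\nabla w\|^2+(\nabla v,\nabla f(u)).\tag{8}$$

*Proof.* Lemma 2 gives $u\in L^2(0,T;H^3)$. Together with $u\in H^1(0,T;H^1)$, this gives continuity in $H^2$ [LM].

We may now take $\varphi=(Y\cdot\nabla)u\in H^2$ in (4). The term containing third derivatives of $u$ is
$$\int Y\cdot\nabla\tfrac12|\nabla^2u|^2=-\int\tfrac12|\nabla^2u|^2\operatorname{div}Y.$$
Subtracting the resulting identity reduces the right side of (5) to
$$\int\chi\operatorname{div}(wY)-W_{,\mathsf E}:(Y\cdot\nabla)\mathsf Eu-W\operatorname{div}Y=\int\chi\operatorname{div}\big((w-f(u))Y\big)-\int\operatorname{div}\big(W(0,\mathsf Eu)Y\big).$$
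The last integral vanishes. Tangential $C^2$ fields are dense among tangential $C^1$ fields, so the equivalence follows.

By (4), $\partial^\tau\|\nabla^2u\|^2=-(\sigma+\sigma(\cdot+\tau),\nabla\partial^\tau u)$. Letting $\tau\to0$ gives
$$\tfrac d{dt}\tfrac12\|\nabla^2u\|^2=-(\sigma,\mathsf E\partial_tu).\tag{9}$$
Write $W(\chi,\mathsf Eu)=W(0,\mathsf Eu)+\chi f(u)$. By (7), Lemma 1(i) applies to $f(u)$, and we obtain
$$\tfrac d{dt}\mathcal G=-\|\partial_tu\|_\chi^2-(\nabla v,\nabla f(u)).$$
Subtracting this from (6) gives (8). ∎

## 3. Density bounds up to the boundary

The next lemma does not assume rectifiability. Its monotonicity formulas are variants of those in [S] and [KT].

**Lemma 4.** *Let $(\mu,\beta)$ be a lift of $\chi\in\mathcal M$ with curvature potential $g$ and $P(\mu,\beta)\le\Lambda$. With constants depending only on $\Omega,a,m_0,\Lambda$:*

*(i) $\|g\|_{H^1}\le C(1+\|\nabla g\|)$.*

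*(ii) If $\|g\|_{H^1}\le\Lambda$, then $|\mu|(B_r(x))\le Cr^{d-1}$ for all $x$ and $r$. Moreover, $|\mu|(B_r(x))\ge cr^{d-1}$ for $x\in\overline{\Gamma_\chi}$ and $r\le1$.*

*Proof.* (i) The set $\{\chi\in\mathcal M:P(\chi)\le\Lambda\}$ is compact in $L^1$ and contains no constant. Hence there are finitely many $Y_i\in C_c^\infty$ such that each element satisfies $\int\chi\operatorname{div}Y_i>1$ for some $i$. Testing (2) with this $Y_i$ bounds the mean of $g$.

(ii) *Monotonicity.* Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\varphi_r=\varphi(|x-x_0|/r)$ and
$$I(r)=r^{1-d}\Big(\int\varphi_r\,d|\mu|+a\int_{\partial\Omega}\beta\varphi_r\Big).$$
Let $R$ be small. If $B_R(x_0)\subset\Omega$, set $X=x-x_0$. If $x_0\in\partial\Omega$, set
$$X=x-x_0-\big((\pi x-x_0)\cdot n(\pi x)\big)n(\pi x),$$
where $\pi$ is the nearest point projection onto $\partial\Omega$. In both cases $\varphi_rX$ is tangential for $r\le R$. On $B_r(x_0)$ we have $|X-(x-x_0)|\le Cr|x-x_0|$ and $|\nabla X-\mathrm{Id}|\le Cr$. Thus
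$$(\mathrm{Id}-p\otimes p):\nabla(\varphi_rX)\ge(d-1-Cr)\varphi_r-(1+Cr)\,r\partial_r\varphi_r .$$
The right side of (2) is at most $Cr^{5d/6}\|g\|_{L^6}+Cr^{1+d/2}\|\nabla g\|\le Cr^{d-1/2}$. Hence $I'\ge-CI-Cr^{-1/2}$, and
$$I(r)\le e^{CR}I(R)+C\sqrt R\qquad(r\le R).\tag{10}$$

Write $d_x=\operatorname{dist}(x,\partial\Omega)$. Inequality (10) gives the upper bound for balls centred on $\partial\Omega$, and hence for $r\ge d_x$. Its interior version then gives the upper bound for $r<d_x$.

At $x\in\Gamma_\chi$ the lower density of $|\mu|$ is at least one. So (10) also gives $c_1,r_1>0$ with
$$|\mu|(B_r(x))\ge c_1r^{d-1}\qquad\text{for }r\le\min(d_x,r_1).\tag{11}$$

*The lower bound near the boundary.* Let $x_0\in\partial\Omega$ and $m(r)=r^{1-d}|\mu|(B_r(x_0))$. For $j\in\{0,1\}$ put
$$I_j(r)=I(r)-aj\,r^{1-d}\int_{\partial\Omega}\varphi_r .$$
The subtracted term is constant up to $O(r)$, and $I$ is bounded. Hence $I_j(r)\le I_j(R)+C\sqrt R$.

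Suppose $m(r)\le\eta$, with $\eta$ small. The relative isoperimetric inequality gives a unique $j=j(r)$ with
$$\int_{\Omega\cap B_r(x_0)}|\chi-j|\le C\eta^{3/2}r^d.$$
Testing (1) with $\varphi_rn$ gives
$$\Big|\int_{\partial\Omega}(\beta-j)\varphi_r\Big|\le\int\varphi_r\,d|\mu|+C\eta^{3/2}r^{d-1}.$$
Consequently
$$(1-a)2^{1-d}m(r/2)-C\eta^{3/2}\le I_{j(r)}(r)\le2m(r)+C\eta^{3/2}.$$

Assume now that $R\le\eta^4$ and $m(R)\le\eta^2$. If $r\le R$, $m(r)\le\eta$ and $j(r)=j(R)$, these inequalities give $m(r/2)\le C\eta^{3/2}\le\eta$. The two volume bounds then force $j(r/2)=j(r)$. By induction,
$$m(2^{-i}R)\le\eta\qquad\text{for all }i\ge0.\tag{12}$$

Fix such an $\eta$ with $\eta<4^{1-d}c_1$ and $\eta^4\le r_1$. Let $x\in\Gamma_\chi$ and $4d_x\le r\le\eta^4$, and take $x_0=\pi x$ and $R=r/2$. Some $2^{-i}R$ lies in $[2d_x,4d_x)$, and at that radius (11) contradicts (12). Hence $m(R)>\eta^2$, which gives the lower bound because $B_R(x_0)\subset B_r(x)$. For $r<4d_x$ use (11). Larger radii and points of the closure follow after decreasing $c$. ∎

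## 4. Proof of Theorem A

We use Allard's compactness theorem for integral varifolds [A] and the following four results. Sobolev functions are identified with their precise representatives.

**(T)** If a measure $\lambda$ on $\overline\Omega$ satisfies $\lambda(B_r)\le Mr^{d-1}$ for all balls, then $\|\zeta\|_{L^4(\lambda)}\le C(M)\|\zeta\|_{H^1}$. This is [Z, Theorem 5.12.4] applied to $\zeta^4\in W^{1,1}$.

**(R)** [DPM, Theorem 1.2, Corollary 1.4, Remark 1.5] Suppose $b\in L^\infty$ and $\chi$ is the unique minimizer of $P(\chi)+\int b\chi$ in $\mathcal M$. Since $d\le3$, $M=\overline{\Gamma_\chi}$ is a $C^{1,1/2}$ hypersurface with boundary. It meets $\partial\Omega$ at angle $\alpha$, and $\partial M=M\cap\partial\Omega$ is the relative boundary of the wetted region.

**(S)** [S] Suppose canonical lifts of $\chi_i$ have bounded mass and satisfy (2) with potentials $g_i$ for compactly supported $Y$. Suppose also that $\chi_i\to\chi$ in $L^1$, that $g_i\rightharpoonup g$ in $H^1$, and that the varifolds converge. Then the limit is integral in $\Omega$, with generalized mean curvature $g\nu$ on $\Gamma_\chi$ and $0$ elsewhere.

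**(L)** [R1, Proposition 3.1] Suppose two integral $(d-1)$-varifolds in $\Omega$ have generalized mean curvature in $L^4_{\rm loc}$, and their supports contain $\Gamma_\chi$. Then their mean curvatures agree $\mathcal H^{d-1}$-a.e. on $\Gamma_\chi$.

### Step 1. The scheme

We use the scheme of [AGH], with De Giorgi's interpolation as in [CL, HS]. Given $z'=(\chi',u')$ and $r>0$, minimize
$$\mathcal F(\chi,u)+\frac1{2r}\Big(\|\nabla\Delta_N^{-1}(\chi-\chi')\|^2+\|u-u'\|_{\chi'}^2\Big)\tag{13}$$
over $\mathcal M\times\mathcal U$, where $\Delta_N$ is the Neumann Laplacian. Minimizers exist by the direct method and Korn's inequality, and they satisfy $\mathcal F\le\mathcal F(z')$. To a minimizer associate
$$\dot u=\frac{u-u'}r,\qquad w=\Delta_N^{-1}\frac{\chi-\chi'}r+\text{const},\qquad D=\|\nabla w\|^2+\|\dot u\|_{\chi'}^2 .$$

Varying $u$ gives (4) with $\sigma=\mathbb D(\chi')\mathsf E\dot u+W_{,\mathsf E}(\chi,\mathsf Eu)$. So $u\in H^3$ and $f(u)\in H^2\subset L^\infty$.

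Next vary $\chi$ by flows while *keeping $u$ fixed*. The elastic energy then contributes only $\int\chi f(u)$. The usual computation (see [AR, §3] or [HS]) shows that $g=w-f(u)$ is a curvature potential of the canonical lift, if the constant in $w$ is the Lagrange multiplier. Lemma 2, (7) and Lemma 4(i) give
$$\|u\|_{H^3}^2+\|f(u)\|_{H^1}^2+\|w\|_{H^1}^2\le C(1+D),\tag{14}$$
where $C$ depends on a bound for $\mathcal F(z')$.

### Step 2. Compactness at a fixed time

**Claim.** *Let $\chi_i$ and $g_i$ come from minimizers of problems (13), with $P(\chi_i)+\|g_i\|_{H^1}$ bounded. Along a subsequence, $\chi_i\to\chi$, $g_i\rightharpoonup g$, and the canonical lifts converge to a lift $(\mu,\beta)$ of $\chi$. This lift has curvature potential $g$, satisfies (b) and (c), and has $P(\mu,\beta)=\lim P(\chi_i)$.*

Conditions (1) and (2) and the energy pass to weak limits. It remains to prove (b) and (c).

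The operator $\Delta_N^{-1}$ is bounded on mean-zero $L^\infty$ functions, and $f(u_i)\in L^\infty$. Minimality therefore gives
$$P(\chi_i)\le P(\tilde\chi)+\Lambda_i\|\tilde\chi-\chi_i\|_{L^1}\qquad\forall\tilde\chi\in\mathcal M$$
for some $\Lambda_i$. Since $\|\tilde\chi-\chi_i\|_{L^1}=m_0+\int(1-2\chi_i)\tilde\chi$, result (R) applies with $b=(\Lambda_i+1)(1-2\chi_i)$.

Cutting off a field $X\in C^1$ near $\partial\Omega$ in (2), and using the transversality in (R), we obtain
$$\int_{M_i}\operatorname{div}_{M_i}X=-\int_{M_i}g_i\,\nu\cdot X+\int_{\partial M_i}X\cdot\eta_i .$$
Here the outer conormal satisfies $\eta_i\cdot n=-\sin\alpha$. By Lemma 4 and (T), $\int_{M_i}|g_i|^4\le C$. Choosing $X=n$ then gives $\mathcal H^{d-2}(\partial M_i)\le C$.

Thus the first variations in $\mathbb R^d$ and the perimeters of the wetted regions are bounded. Allard's theorem and $BV$ compactness give (b).

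The formula for $H$ is (S), and $H\in L^4$ by (T). Let $\theta$ be the multiplicity. Comparing (S) with (2) gives $\theta g=g$ a.e. on $\Gamma_\chi$. This proves (c) and the Claim.

### Step 3. Passage to the limit in time

Let $\tau=T/N$ and $z_0=(\chi_0,u_0)$. Let $z_k$ minimize (13) with $z'=z_{k-1}$ and $r=\tau$. For $t=(k-1)\tau+r$ with $0<r\le\tau$, put $z^\tau(t)=z_k$. Let $\tilde z^\tau(t)$ be a measurable choice of minimizer for $z'=z_{k-1}$ and this $r$. We mark the associated quantities in the same way. De Giorgi's estimate [AGS, Theorem 3.1.4] reads
$$\mathcal F(z_k)+\frac12\int_{(k-1)\tau}^{k\tau}(D^\tau+\tilde D^\tau)\,dt\le\mathcal F(z_{k-1}).\tag{15}$$

Hence the energies are bounded, and the affine interpolants are bounded in $H^1(0,T;(H^1)'\times H^1)$. They differ from $z^\tau$, $z^\tau(\cdot-\tau)$ and $\tilde z^\tau$ by $O(\sqrt\tau)$ in $(H^1)'\times H^1$. By Arzelà–Ascoli, along a subsequence all of these converge in $L^1\times H^1$, for every $t$, to one limit $(\chi,u)$. This limit has the regularity and initial values in the Definition.

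By (14) and (15) we may also assume that, weakly in $L^2(0,T;H^1)$,
$$w^\tau\rightharpoonup w,\quad\tilde w^\tau\rightharpoonup\tilde w,\quad\dot u^\tau\rightharpoonup\partial_tu,\quad\dot{\tilde u}^\tau\rightharpoonup u^*,\quad f(u^\tau),\,f(\tilde u^\tau)\rightharpoonup f(u).$$
Equation (3) holds with $v=w$. Equation (4) holds both with $\partial_tu$ and with $u^*$, so $u^*=\partial_tu$ by Korn's inequality.

Interpolation with (14) gives $u^\tau\to u$ in $L^2(0,T;H^2)$. Along a further subsequence, $\mathcal G(z^\tau(t))\to\mathcal G(\chi(t),u(t))$ for a.e. $t$. By Helly's theorem we may assume that the monotone functions $\mathcal F(z^\tau(\cdot))$ converge pointwise. So
$$e(t):=\lim P(\chi^\tau(t))$$
exists a.e. and is measurable. Summing (15) and using weak lower semicontinuity gives (6) with the pair $(w,\tilde w)$ in place of $(v,w)$.

### Step 4. The lifts

We adapt the argument of [R2]. Let $(g_i)$ list $g^\tau$ and $\tilde g^\tau$ alternately. For tangential $Y$ put
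$$F_i(t)=\int\chi(t)\operatorname{div}(g_i(t)Y).$$
Fix $t$. By Step 2 and (L), any two weak $H^1$ cluster points of $(g_i(t))$ agree on $\Gamma_{\chi(t)}$. Hence, for every $M$,
$$(F_i-F_j)\,1_{\{\|g_i\|_{H^1}\le M,\ \|g_j\|_{H^1}\le M\}}\to0\quad\text{pointwise as }i,j\to\infty .$$
The excluded times have measure at most $C/M^2$, so $(F_i)$ converges in measure. It is also bounded in $L^2(0,T)$. Its limit must therefore equal both weak limits:
$$\int\chi\operatorname{div}\big((w-f(u))Y\big)=\int\chi\operatorname{div}\big((\tilde w-f(u))Y\big).\tag{16}$$
Pass to a subsequence of $\tau$ along which the convergence holds a.e., for a countable $C^1$-dense set of $Y$.

For a.e. $t$, Fatou's lemma gives a further subsequence, depending on $t$, along which $g^\tau(t)$ is bounded in $H^1$. Step 2 provides a lift $(\mu_t,\beta_t)$ of energy $e(t)$. Its curvature potential agrees with $w-f(u)$ on $\Gamma_{\chi(t)}$, by the a.e. convergence just arranged. Together with Proposition 3, this proves (5) and (a)–(c).

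### Step 5. One potential

By (16), $\tilde w-w\in\mathcal N_{\chi(t)}$ for a.e. $t$. Lemma 1(ii) and (3) give $(\nabla w,\nabla(\tilde w-w))=0$. Thus $\|\nabla w\|\le\|\nabla\tilde w\|$, and (6) holds with $v=w$. This proves (d).

### Step 6. Small defect

We restart the flow and discard the defect, a device also used for the Euler equations [BFH]. By (6), every varifold solution satisfies
$$e(t)-P(\chi(t))\le\mathcal F(\chi_0,u_0)-\mathcal F(\chi(t),u(t)).$$
By lower semicontinuity, (e) holds on some initial interval.

Order the solutions satisfying (a)–(e) on intervals $[0,T']\subset[0,T]$ by extension. Every chain has a countable cofinal subchain. The bounds from (6), Lemma 2, (7) and Lemma 4(i) are uniform, so the union of the chain extends to a solution on the closed interval. Zorn's lemma gives a maximal element.

Suppose it ends at $T'<T$. Lower semicontinuity and $P(\chi)\le e$ give
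$$\mathcal F(\chi(T'),u(T'))\le\operatorname*{ess\,lim}_{t\uparrow T'}(e+\mathcal G)(t).$$
We can therefore append a short piece of a solution with data $(\chi(T'),u(T'))$ while preserving (6) and (a)–(e). This contradicts maximality and proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Fields attached to the strong solution

Put $s=z-\rho(t,y)$. On $\{|s|\le2\}$ we use $(y,s)$ as coordinates. They are uniformly $C^2$. The metric and the volume density $J$ are smooth in $s$, with uniform bounds.

Let $Z$ be $\partial_z$ times a cutoff in $z$ that equals $1$ on $[-3,3]$ and has support in $(-4,4)$. Put $V=\partial_t\rho\,Z$. Both fields are tangential. On $\{|s|\le2\}$, the operator $D_t=\partial_t+V\cdot\nabla$ is the time derivative at fixed $(y,s)$. Moreover,
$$-(\nabla\bar w,\nabla\zeta)=\langle\partial_t\bar\chi,\zeta\rangle=\int\bar\chi\operatorname{div}(\zeta V).\tag{17}$$
Let $\vartheta$ be a smooth monotone function of $s$, equal to $s$ for $|s|\le\frac12$ and to $2\bar\chi-1$ outside $\{|s|<1\}$. Then $D_t\vartheta=0$.

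As in [HL], we want $\xi\cdot n=a$ on $\partial\Omega$. Put
$$N=\frac{\nabla s}{|\nabla s|},\qquad n^\top=n-(n\cdot N)N,\qquad b=(N\cdot n)(y,s)-(N\cdot n)(y,0).$$
Take a smooth function $\gamma$ with $\gamma(r)=1/r$ for $r\ge(1-a^2)/2$, and set
$$\xi_1=N-b\,\gamma(|n^\top|^2)\,n^\top .$$
Then $|\xi_1|\le1+Cs^2$, and $\xi_1\cdot n=a$ on $\partial\Omega$ for small $|s|$. For a small $s_0$, choose a smooth $\lambda$ with $\lambda(0)=1$ and $0\le\lambda(s)\le(1-s^2/s_0^2)_+$. Define
$$\xi=\lambda(s)\xi_1+(1-\lambda(s))\,an .$$
Then $\xi=\bar\nu$ on $\bar\Gamma$ and $\xi\cdot n=a$ on $\partial\Omega$. Since $a<1$, we have $|\xi|\le1-c\vartheta^2$ if $s_0$ is small. Hence
$$\omega:=1-p\cdot\xi=\tfrac12|p-\xi|^2+\tfrac12(1-|\xi|^2)\ge c\big(|p-\xi|^2+\vartheta^2\big).\tag{18}$$
On $\{|s|\le2\}$ this also gives $|p-N|^2\le C\omega$.

Set
$$k=\vartheta-\operatorname{div}\xi+f(\bar u).$$
On $\bar\Gamma$ we have $\nabla|\xi|^2=0$, so $\operatorname{div}\xi=\operatorname{div}_{\bar\Gamma}\bar\nu$ and $k=\bar w$ there.

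The field $\xi$ is a smooth function of $(x,\rho,\nabla\rho)$, and $f(\bar u)$ is bounded in $W^{2,4}\subset C^1$. Thus $k$ is bounded in $H^1(\Omega)$, and on $\{|s|\le2\}$
$$|\partial_sk|\le C,\qquad\|\nabla\partial_sk\|_{L^4}\le C,\qquad|\nabla k|\le G(y)\ \text{ with }\|G\|_{L^4(\Sigma)}\le C.\tag{19}$$

By (17), $\bar w$ is, up to a constant, the Neumann potential of a bounded density on $\bar\Gamma$. The gradient of the Neumann function of a smooth domain is $O(|x-x'|^{1-d})$. Therefore
$$|\nabla\bar w|\le C\big(1+\big|\log|\vartheta|\big|\big).\tag{20}$$

We also need the inequality
$$\int|\chi-\bar\chi|\,\zeta^2\le C\mathcal B^{1/2}\|\zeta\|_{H^1}^2 .\tag{21}$$
Outside $\{|s|\le1\}$ it follows from Cauchy–Schwarz and $H^1\subset L^4$. Inside, on each fibre we have
$$\Big(\int|\chi-\bar\chi|\,ds\Big)^2\le4\int|s||\chi-\bar\chi|\,ds,\qquad\sup_s\zeta^4\le C\int\big(\zeta^4+|\zeta|^3|\partial_s\zeta|\big)ds .$$
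Cauchy–Schwarz on $\Sigma$ and $H^1\subset L^6$ then give (21).

### 5.2 The relative energy inequality

Put $\phi=f(u)-f(\bar u)$ and $g=w-f(u)$. For $\Psi\in H^1$ define
$$\mathcal Q(\Psi)=-\tfrac12\|\nabla v\|^2-\tfrac12\|\nabla w\|^2+(\nabla v,\nabla\Psi)-\int\chi\operatorname{div}\big((w-\Psi)V\big).$$

**Lemma 5.** *For a.e. $t$,*
$$\mathcal R(t)\le\mathcal R(0)+\int_0^t\big(\mathcal Q(k+\phi)+C\mathcal R\big),\tag{22}$$
$$\Big|\int\chi\operatorname{div}\big((w-k-\phi)Z\big)\Big|\le C\mathcal E^{1/2}.\tag{23}$$

*Proof.* For $Y\in\{V,Z\}$ let
$$X=(Y\cdot\nabla)\xi-(\xi\cdot\nabla)Y+\xi\operatorname{div}Y.$$
This field is $C^1$, because $Y$ is a multiple of $\partial_z$. It satisfies $\operatorname{div}X=\operatorname{div}(Y\operatorname{div}\xi)$.

Since $Y\cdot n=0$ and $\xi\cdot n=a$ on $\partial\Omega$, the bracket $[Y,\xi]$ has normal component $-a\,n\cdot\nabla Yn$ there. So $X\cdot n=a\operatorname{div}_{\partial\Omega}Y$, and the boundary terms in (1) and (2) cancel. With $q=p-\xi$ we get
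$$\int\chi\operatorname{div}\big((g+\operatorname{div}\xi)Y\big)=\int\Big[\omega\operatorname{div}Y-q\cdot\nabla Yq-q\cdot\big((Y\cdot\nabla)\xi+\nabla Y^T\xi\big)-\tfrac12Y\cdot\nabla|\xi|^2\Big]d\mu.\tag{24}$$

For $Y=Z$ the integrand is $O(\sqrt\omega)$ by (18). By (1), also $\int\chi\operatorname{div}(\vartheta Z)=O(\mathcal E^{1/2})$. Since $w-k-\phi=g+\operatorname{div}\xi-\vartheta$, this proves (23).

For $Y=V$, add to (24) the identity $\int\chi\operatorname{div}\partial_t\xi=-\int p\cdot\partial_t\xi\,d\mu$, which follows from (1). On the right side this replaces $V\cdot\nabla$ by $D_t$. We use three facts.

- Since $D_t\nabla s=-\nabla V^T\nabla s$ near $\bar\Gamma$, the vector $D_t\xi+\nabla V^T\xi$ is parallel to $\xi$ on $\bar\Gamma$. Everywhere, it is thus a bounded multiple of $\xi$ plus $O(|\vartheta|)$.
- We have $|q\cdot\xi|=\big|1-|\xi|^2-\omega\big|\le\omega$.
- At all times, $|\xi|^2-1$ and its $s$-derivative vanish at $s=0$. Hence $D_t|\xi|^2=O(\vartheta^2)$.

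The integrand is therefore $O(\omega)$, and
$$\int\chi\operatorname{div}\partial_t\xi=-\int\chi\operatorname{div}\big((g+\operatorname{div}\xi)V\big)+O(\mathcal E).\tag{25}$$

Since $\mathcal B=\int\vartheta(\bar\chi-\chi)$, Lemma 1(i), (17) and $D_t\vartheta=0$ give
$$\mathcal B'=(\nabla v,\nabla\vartheta)+\int\chi\operatorname{div}(\vartheta V)+O(\mathcal B).$$
By (1), $\mathcal E=e+\int\chi\operatorname{div}\xi$. Use (8) for the first term, and Lemma 1(i) with (25) for the second. Adding the formula for $\mathcal B'$ gives (22). ∎

### 5.3 Trapping the interface between two graphs

In the next two lemmas the time is fixed. We assume
$$P(\mu,\beta)\le\Lambda,\qquad\|g\|_{H^1}\le\Lambda,\qquad\mathcal R\le\varepsilon_0,\tag{26}$$
with $\varepsilon_0=\varepsilon_0(\Lambda)$ small. Lemma 6 is a Lipschitz approximation in the spirit of [A]. It replaces the exact graph representation used in [FHLS].

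**Lemma 6.** *There are $2$-Lipschitz functions $h,\ell$ on $\Sigma$ with $|h|\le\frac14$ and $0\le\ell\le\frac12$ such that the following hold. Outside $\{|s|<1\}$, $\chi=\bar\chi$ a.e. Inside, $\chi=1_{\{s>h\}}$ a.e. where $|s-h|>\ell$. Moreover,*
$$\|h\|_{H^1(\Sigma)}^2+|\{\ell>0\}|+\sup\ell^2\le C\mathcal E.\tag{27}$$

*Proof.* Let $\mathfrak m$ be the spatial marginal of $\omega\mu$, so that $\mathfrak m(\overline\Omega)=\mathcal E$. By (1), $(1-\nu\cdot\xi)|\nabla\chi|\le\mathfrak m$, and the marginal of $(Z\cdot p)\mu$ is $Z\cdot\nabla\chi$ on all of $\overline\Omega$. On $\{|s|\le2\}$ we have $Z\cdot N\ge c$, and hence $Z\cdot p\ge c-C\omega$. Thus, on this set,
$$\big(|\nu-N|^2+s^2\big)|\nabla\chi|\le C\mathfrak m,\qquad Z\cdot\nabla\chi\ge c|\mu|-C\mathfrak m.\tag{28}$$

Let $K=\overline{\Gamma_\chi}$ and fix a small $s_*\le\frac14$. If $\varepsilon_0$ is small, the lower density bound and (18) give $K\subset\{|s|<s_*\}$. So $\chi$ is constant on each component of $\Omega\setminus\{|s|\le s_*\}$. Smallness of $\mathcal B$ forces $\chi=\bar\chi$ there. In particular, $K$ meets every fibre.

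Let $d_\Sigma$ be the intrinsic distance on $\Sigma$, infinite between components, and let $\Sigma_r(y)$ denote its balls.

*Claim. If $(y_1,s_1),(y_2,s_2)\in K$ and $r:=s_2-s_1>d_\Sigma(y_1,y_2)$, then*
$$\mathfrak m(Q)\ge cr^{d-1},\qquad\text{where }Q=\Sigma_{2r}(y_1)\times(s_1-r,s_2+r).$$

Put $\eta=r^{1-d}\mathfrak m(Q)$, and let $A(s)\in[0,1]$ be the average of $\chi(\cdot,s)$ over $\Sigma_{2r}(y_1)$. We have $|\nabla_y\chi|\le C|\nu-N||\nabla\chi|$. So (28) and the upper density bound give $|\nabla_y\chi|(Q)\le C\sqrt\eta\,r^{d-1}$. The Poincaré inequality in $y$ yields
$$\int_{s_1}^{s_2}A(1-A)\,ds\le C\sqrt\eta\,r.$$
On the other hand, $Z\cdot\nabla\chi=J\,\partial_s\chi$. By (28), the negative variation of $A$ on $(s_1-r,s_2+r)$ is at most $C\eta$. By (28) and the lower density bound, $A$ increases by at least $c-C\eta$ across each interval $(s_i-r/3,s_i+r/3)$. Hence
$$c-C\eta\le A\le1-c+C\eta$$
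on the middle third of $(s_1,s_2)$. The last two displays are incompatible for small $\eta$. This proves the Claim.

Define the $1$-Lipschitz functions
$$h_+(y)=\max_{(y',s')\in K}\big(s'-d_\Sigma(y,y')\big),\qquad h_-(y)=\min_{(y',s')\in K}\big(s'+d_\Sigma(y,y')\big).$$
Then $-s_*\le h_-\le h_+\le s_*$ and $K\subset\{h_-\le s\le h_+\}$. So $h=h_+$ and $\ell=h_+-h_-$ give the stated description of $\chi$.

Suppose $\ell(y)>0$. The points realizing $h_-(y)$ and $h_+(y)$ satisfy the hypothesis of the Claim, with
$$r=\ell(y)+d_\Sigma(y,y_1)+d_\Sigma(y,y_2).$$
Hence $\mathfrak m\big(\Sigma_{3r}(y)\times(-1,1)\big)\ge cr^{d-1}$. This gives $\ell^{d-1}\le C\mathcal E$, and so $\ell^2\le C\mathcal E$. Vitali's covering lemma gives $|\{\ell>0\}|\le C\mathcal E$.

At a.e. $y\in\{\ell=0\}$ the two graphs have the same tangent plane. Then $(y,h(y))$ lies in the essential boundary of $\{\chi=1\}$, and its measure-theoretic normal is that of the graph. So $|\nabla h|\le C|\nu-N|$ there, and (28) gives
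$$\int_{\{\ell=0\}}\big(h^2+|\nabla h|^2\big)\le C\mathcal E.$$
On $\{\ell>0\}$ the integrand is bounded. This proves (27). ∎

### 5.4 A comparison potential

Adapting the strong solution to the weak interface is an idea from [FH, FHLS]. Here it can be done explicitly.

**Lemma 7.** *Under (26) there is $w^*\in H^1$ with $w^*-k\in\mathcal N_\chi$ and*
$$\Big|(\nabla w^*,\nabla\zeta)+\int\chi\operatorname{div}(\zeta V)\Big|\le C\mathcal E^{1/2}\|\zeta\|_{H^1}\qquad\forall\zeta\in H^1.\tag{29}$$

*Proof.* Let $\eta(s)=\min\{1,(2-|s|)_+\}$ and $\Phi(y,s)=(y,s+\eta(s)h(y))$, extended by the identity. This is a uniformly bi-Lipschitz map of $\overline\Omega$. By Lemma 6, $\chi\circ\Phi=\bar\chi$ outside $\{|s|\le\ell(y)\}$.

The function $q=\bar w-k$ has zero trace on $\bar\Gamma$. Put $q^\flat=q\,\eta(s/\ell(y))$, with $q^\flat=0$ where $\ell=0$ and outside the collar. The cutoff has gradient at most $C/\ell$. The Poincaré inequality on fibres, followed by (19), (20) and (27), gives
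$$\|\nabla q^\flat\|^2\le C\int_{\{|s|<2\ell\}}|\nabla q|^2\le C|\{\ell>0\}|+C\|\ell\|_{L^2}\|G\|_{L^4}^2\le C\mathcal E .$$
To justify this, replace $\ell$ by $\ell+\epsilon$ and let $\epsilon\downarrow0$. The same approximation shows that $q^\flat\in H^1$, with zero trace on $\bar\Gamma$.

Define
$$w^*=k+(q-q^\flat)\circ\Phi^{-1}.$$
The function $q-q^\flat$ vanishes on $\{|s|\le\ell\}$ and has zero trace on $\bar\Gamma$. Hence
$$\big(\chi(w^*-k)\big)\circ\Phi=\bar\chi(q-q^\flat)\in H^1,$$
so $w^*-k\in\mathcal N_\chi$.

Next, $w^*\circ\Phi-\bar w=(k\circ\Phi-k)-q^\flat$, and
$$k\circ\Phi-k=\eta h\int_0^1\partial_sk(y,s+\theta\eta h)\,d\theta .$$
By (19) and $H^1(\Sigma)\subset L^4(\Sigma)$, the gradient of the last expression has $L^2$ norm at most $C\|h\|_{H^1}$. With $\hat w=\bar w\circ\Phi^{-1}$ and $\hat\chi=\bar\chi\circ\Phi^{-1}$, we conclude that
$$\|\nabla(w^*-\hat w)\|+\|\chi-\hat\chi\|\le C\mathcal E^{1/2}.$$

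It therefore suffices to prove (29) for $(\hat w,\hat\chi)$. We compare with (17), tested with $\zeta\circ\Phi$. A change of variables gives
$$\big|(\nabla\hat w,\nabla\zeta)-(\nabla\bar w,\nabla(\zeta\circ\Phi))\big|\le C\int_{\{|s|<2\}}(|h|+|\nabla h|)\,|\nabla\bar w|\,|\nabla(\zeta\circ\Phi)|.$$
By (20), $\int_{-2}^2|\nabla\bar w|^2ds$ is bounded uniformly in $y$. So the right side is at most $C\|h\|_{H^1}\|\nabla\zeta\|$. Finally,
$$\int\hat\chi\operatorname{div}(\zeta V)-\int\bar\chi\operatorname{div}\big((\zeta\circ\Phi)V\big)=\int_\Sigma\partial_t\rho\;\zeta(y,h)\,\big(J(y,0)-J(y,h)\big)\,dy.$$
By the trace theorem, its modulus is at most $C\|h\|_{L^2}\|\zeta\|_{H^1}$. Now (27) gives (29). ∎

### 5.5 The interface estimate

We show that for a.e. $t$
$$\mathcal Q(k+\phi)\le C\big(\mathcal R+\|\phi\|_{H^1}^2\big).\tag{30}$$
As in [FHLS], we separate good and bad times. Lemma 4(i) gives $\|g\|_{H^1}\le C(1+\|\nabla w\|+\|\phi\|_{H^1})$. By Young's inequality,
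$$\mathcal Q(k+\phi)\le-\tfrac14\|\nabla w\|^2+C_1\big(1+\|\phi\|_{H^1}^2\big).$$
This proves (30) if $\|\nabla w\|^2\ge4C_1$ or $\|\phi\|_{H^1}\ge1$. At all other times, the first two conditions in (26) hold with a fixed $\Lambda$. The same bound then proves (30) if $\mathcal R>\varepsilon_0(\Lambda)$.

It remains to treat times at which (26) holds. By Lemma 1(ii) and (3), adding an element of $\mathcal N_{\chi(t)}$ to $\Psi$ does not change $\mathcal Q(\Psi)$. So we may replace $k$ by $w^*$. Put $\Psi=w^*+\phi$ and $\zeta=w-\Psi$. Completing squares and using (29),
$$\begin{aligned}\mathcal Q(\Psi)&=-\tfrac12\|\nabla(v-\Psi)\|^2-\tfrac12\|\nabla\zeta\|^2-(\nabla\Psi,\nabla\zeta)-\int\chi\operatorname{div}(\zeta V)\\&\le-\tfrac12\|\nabla\zeta\|^2+C\big(\mathcal E^{1/2}+\|\phi\|_{H^1}\big)\|\zeta\|_{H^1}.\end{aligned}$$

To bound the mean of $\zeta$, note that (23) and $w^*-k\in\mathcal N_\chi$ give $|\int\chi\operatorname{div}(\zeta Z)|\le C\mathcal E^{1/2}$. We have $\int\bar\chi\operatorname{div}Z=-\int_{\bar\Gamma}Z\cdot N\le-c$. By (21), the same holds for $\chi$, with $c/2$, if $\varepsilon_0$ is small. Hence $\|\zeta\|_{H^1}\le C(\|\nabla\zeta\|+\mathcal E^{1/2})$, and Young's inequality gives (30).

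Combining (22) and (30),
$$\mathcal R(t)\le\mathcal R(0)+C\int_0^t\big(\mathcal R+\|\phi\|_{H^1}^2\big).\tag{31}$$

### 5.6 The displacement estimate

Let $U=u-\bar u$, $U_0=U(0)$ and $\psi=\chi-\bar\chi$. Then $U$ satisfies (4) with stress
$$\mathbb D(\chi)\mathsf E\partial_tU+\mathbb C(\chi)\mathsf EU+\psi S,$$
where $S$ is bounded and depends only on the strong solution. By (21), $\|\psi\|^2\le C\mathcal B^{1/2}$. Identity (9) for $U$, Korn's and Gronwall's inequalities, and Lemma 2 give
$$\sup_{[0,t]}\|U\|_{H^2}^2+\int_0^t\big(\|\partial_tU\|_{H^1}^2+\|U\|_{H^3}^2\big)\le CL(t),\qquad L(t):=\|U_0\|_{H^2}^2+\int_0^t\mathcal B^{1/2}.\tag{32}$$

The square root in $L$ comes from the phase dependence of the coefficients and prevents a direct Gronwall argument. We therefore use (32) only in higher-order terms, and derive a second estimate by testing with $U$.

Write $\mathbb D(\chi)=\mathbb D(\bar\chi)+\psi(\mathbb D(1)-\mathbb D(0))$. By Lemma 1(i) and (17),
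$$\Big|\tfrac d{dt}\tfrac12\|U\|_{\bar\chi}^2-\big(\mathbb D(\bar\chi)\mathsf E\partial_tU,\mathsf EU\big)\Big|\le C\|U\|_{H^1}\|U\|_{H^2}.$$
By (21) and Cauchy–Schwarz,
$$\int|\psi|\,\big(1+|\mathsf E\partial_tU|\big)\,|\mathsf EU|\le C\big(\mathcal B^{1/2}+\mathcal B^{1/4}\|\partial_tU\|_{H^1}\big)\|U\|_{H^2}.$$
Testing the equation with $U$ therefore gives
$$\tfrac d{dt}\|U\|_{\bar\chi}^2+c\|U\|_{H^2}^2\le C\big(\|U\|_{\bar\chi}^2+\mathcal B+\mathcal B^{1/2}\|\partial_tU\|_{H^1}^2\big).$$

Since $f$ is a quadratic polynomial in $\mathsf Eu$, we have $\|\phi\|_{H^1}\le C\|U\|_{H^2}(1+\|U\|_{H^3})$. Let $\mathcal R^*(t)=\operatorname{ess\,sup}_{(0,t)}\mathcal R$, which is finite. Gronwall's inequality and (32) give
$$\sup_{[0,t]}\|U\|_{H^1}^2+\int_0^t\|\phi\|_{H^1}^2\le C\Big(\|U_0\|_{H^1}^2+\int_0^t\mathcal B+L\sqrt{\mathcal R^*}+L^2\Big).\tag{33}$$
Also $L^2\le C\big(\|U_0\|_{H^2}^4+\int_0^t\mathcal B\big)$. Inserting (33) into (31) and applying Young's inequality, we find
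$$\mathcal R^*(t)\le\tfrac12\mathcal R^*(t)+C\mathcal D(0)+C\int_0^t\mathcal R^* .$$
So $\mathcal R^*(T)\le C\mathcal D(0)$. Then (32) and (33) give $\mathcal D(t)\le C\mathcal D(0)$.

If the data agree, then $\mathcal D(0)=0$, and hence $(\chi,u)=(\bar\chi,\bar u)$. By (18), $\mu_t$ is concentrated on $\{(x,\bar\nu(x)):x\in\bar\Gamma(t)\}$. Since $\mathcal H^{d-1}(\bar\Gamma\cap\partial\Omega)=0$, condition (1) forces the lift to be canonical. This proves Theorem B. ∎

*Proof of Corollary C.* By Steps 3–5 of §4, every sequence $\tau\to0$ has a subsequence converging to a varifold solution with $e(t)=\lim P(\chi^\tau(t))$ a.e. By Theorem B this is the strong solution, and $e=P(\bar\chi)$.

The energy $P(\chi)$ is the sum of $(1-a)|\nabla\chi|(\Omega)$ and $a$ times the perimeter of $\{\chi=1\}$ in $\mathbb R^d$. Both terms are lower semicontinuous, so each converges. By bounded convergence, $|\nabla\chi^\tau|(\Omega)\to|\nabla\bar\chi|(\Omega)$ in $L^1(0,T)$. The limit does not depend on the subsequence, so the whole family converges. ∎
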